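\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
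\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\title[Thick subcategories and vanishing of cohomology]
{Thick subcategories and vanishing of cohomology for quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pevtsova and Witherspoon classified the thick subcategories of the stable module
category of a quantum complete intersection $R_q$ that are stable under a natural
finite group, and asked whether there are others. We construct a semiorthogonal
decomposition of the associated hypersurface category and use it to show that there
are many, even among modules supported at one point. When $q$ has order $2$ or $3$ we
classify those supported at a general point. We also answer a question of Benson and
Green on the vanishing of Ext, for all quantum complete intersections.
\end{abstract}

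\maketitle

\section{Introduction}

The subject of this paper is the local algebra inside a quantum elementary abelian
group. Let $\ell\geq 2$, let $q$ be a primitive $\ell$th root of unity, and put
\[
R_q:=k\langle Y_1,\ldots,Y_n\rangle/(Y_jY_i-qY_iY_j\ (i<j),\ Y_i^\ell).
\]
The group $G=(\Z/\ell\Z)^{\times n}$ acts on it by $g_i\cdot Y_j=q^{\delta_{ij}}Y_j$.
One meets $R_q$ in several ways.
\begin{itemize}
\item[$\circ$] $R_q\rtimes G$ is a tensor product of $n$ Taft algebras, the quantum
elementary abelian group of \cite{PW09,PW15}.
\item[$\circ$] For $\ell=2$, $R_q$ is an exterior algebra.
\item[$\circ$] $R_q$ is a \emph{quantum complete intersection}, that is, an algebra
\[
\Lambda=k\langle x_1,\ldots,x_n\rangle/(x_jx_i-q_{ij}x_ix_j\ (i<j),\ x_i^{a_i})
\]
with $q_{ij}\in k^\times$ and $a_i\geq2$. Other algebras of this form are basic
algebras of blocks of finite groups \cite{BG}.
\end{itemize}

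An $R_q$-module $M$ has a variety $V(M)\subset\bP^{n-1}/G$. Pevtsova and Witherspoon
\cite{PW15} proved that these varieties classify the $G$-stable thick subcategories of
$\stmod R_q$. Their paper ends with two questions about what happens when $G$ is
forgotten \cite[Remark~5.8]{PW15}. Are there thick subcategories that are not
$G$-stable? And, following Benson and Green \cite{BG}, can $\Ext^{>0}_{R_q}(M,N)$ vanish
if neither $M$ nor $N$ is free over the subalgebra generated by $Y_1$?

We answer both. The answer to the second question is no, for every quantum complete
intersection, although it becomes yes once $Y_1$ is replaced by a linear form involving
at least two variables.

\begin{thm}[Nonvanishing theorem]\label{thm:ext}\
\begin{itemize}
\item[(i)] Let $\Lambda$ be any quantum complete intersection, and let $B$ be the
subalgebra generated by $x_1$. For all $\Lambda$-modules $M,N$ and all $i\geq0$,
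\[
\dim\Ext^i_B(M,N)\leq a_2\cdots a_n\,\dim\Ext^i_\Lambda(M,N).
\]
In particular, if neither module is free over $B$, then $\Ext^i_\Lambda(M,N)\neq0$ for
every $i\geq0$.
\item[(ii)] If $p\in\bP^{n-1}/G$ has at least two nonzero coordinates, then there are
$R_q$-modules $M,N$ with $p\in V(M)\cap V(N)$ and $\Ext^{>0}_{R_q}(M,N)=0$.
\end{itemize}
\end{thm}

The answer to the first question is yes whenever $n\geq2$, and our main purpose is to
describe the structure that the varieties miss. Write $\stmod_pR_q$ for the thick
subcategory of modules $M$ with $V(M)\subset\{p\}$, and $\cL_p$ for its lattice of thick
subcategories. Only two elements of $\cL_p$ are $G$-stable. Call $p$ \emph{general} if
all of its coordinates are nonzero. The lattice at a general point is controlled by the
quantum Fermat hypersurface
\[
S:=k\langle Y_1,\ldots,Y_n\rangle/(Y_jY_i-qY_iY_j\ (i<j),\ Y_1^\ell+\cdots+Y_n^\ell).
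\]

\begin{thm}[Semiorthogonal decomposition]\label{thm:sod}
Let $\cD$ be the thick subcategory generated by $k$ in the singularity category of $S$.
Then $\cD$ has a semiorthogonal decomposition into $2^{n-1}$ copies of
$\stmod k[t]/(t^\ell)$, each embedded by induction from a subalgebra generated by a
linear form. For every general point $p$, the lattice of thick subcategories of $\cD$ is
isomorphic to $\cL_p$.
\end{thm}

Theorem~\ref{thm:refined} also describes how the pieces are glued. From this we obtain
the following.

\begin{thm}[Classification of thick subcategories]\label{thm:class}
Let $n\geq2$ and let $p$ be a general point.
\begin{itemize}
\item[(i)] If $\ell=2$, then $\cL_p$ is the lattice of subsets of a set with $2^{n-1}$
elements.
\item[(ii)] If $\ell=3$, then $\cL_p$ is isomorphic to the lattice of thick
subcategories of the $2$-periodic derived category of the commutative $(n-1)$-cube. For
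$n=2$ and $n=3$ it is the lattice of noncrossing partitions of type $A_2$ and $D_4$,
with $5$ and $50$ elements respectively.
\item[(iii)] If $\ell\geq3$, then $\cL_p$ is not distributive, and it contains as a
subposet the poset of wide subcategories of representations of the $(n-1)$-subspace
quiver. For $n\geq5$ it has at least $2^{|k|}$ elements.
\end{itemize}
\end{thm}

Thus for $\ell\geq3$ no finer variety can classify the thick subcategories of
$\stmod R_q$ by specialization closed subsets, since such subsets form a distributive
lattice; see Gratz and Stevenson \cite{GS} for this point of view. For $n\geq6$ the
quiver in (iii) is wild.

Over a commutative complete intersection, supports govern both the vanishing of Ext
\cite{AB} and the thick subcategories \cite{CI,St}. The passage to a hypersurface by
Koszul constructions comes from those papers. Negron and Pevtsova \cite{NP} developed it
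for noncommutative algebras and applied it to bosonized quantum complete intersections.
Rank varieties for $R_q$ are due to Benson, Erdmann and Holloway \cite{BEH} and to
\cite{PW09}. Exceptional collections are known in related graded settings, such as
maximally graded commutative Fermat hypersurfaces \cite{BFK} and skew quadrics \cite{Ue}.
Our categories are ungraded, and for $n\geq2$ a decomposition like that of
Theorem~\ref{thm:sod} is impossible over a commutative isolated hypersurface singularity,
by \cite{St}. The model is instead Beilinson's collection of line bundles \cite{Be} on
$(\bP^1)^{n-1}$. Part (i) of Theorem~\ref{thm:class} is what the BGG correspondence leads
one to expect, and is included for comparison.

The results have limits. For $\ell\geq4$, and at points with a zero coordinate, we do
not give a complete classification. We also do not settle the general questions about
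two-sided tensor ideals and the tensor product property for finite tensor categories
raised in \cite{NVY,BPW}.

Section~\ref{recollections} fixes notation. In Section~\ref{jordan} we compute the
Jordan type of one linear form on the module induced from another, which turns out to be
a tensor product of modules for a Taft algebra. Theorem~\ref{thm:ext} is proved in
Section~\ref{vanishing}, Theorem~\ref{thm:sod} in Section~\ref{decomposition}, and
Theorem~\ref{thm:class} in Section~\ref{classification}.

The field $k$ is algebraically closed. Whenever $R_q$ is discussed, $k$ contains $q$, so
$\ell$ is invertible in $k$. Modules are finitely generated left modules, except that we
allow infinite dimensional modules to be restricted to finite dimensional subalgebras.
Unadorned tensor products are over $k$.

\section{Recollections}\label{recollections}

\subsection{Varieties for $R_q$-modules}
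Let $Q=k\langle Y_1,\ldots,Y_n\rangle/(Y_jY_i-qY_iY_j\ (i<j))$. It is a graded
Noetherian domain of finite global dimension. The elements $u_i=Y_i^\ell$ are central,
$Q$ is free of finite rank over $k[u_1,\ldots,u_n]$, and $R_q=Q/(u_1,\ldots,u_n)$. For
$0\neq\lambda\in k^n$ put $\tau_\lambda=\sum\lambda_iY_i$. The $q$-binomial theorem gives
\[
\tau_\lambda^\ell=\lambda_1^\ell u_1+\cdots+\lambda_n^\ell u_n .
\]
Let $T=k[t]/(t^\ell)$. A module killed by $\tau_\lambda^\ell$ is called \emph{free over
$\tau_\lambda$} if it is a free $T$-module when $t$ acts as $\tau_\lambda$. We will use
two elementary facts. A graded $k[t]$-module that is bounded below, and on which $t$ is
injective, is free. Free $T$-modules of any rank are injective, so a quotient of a free
$T$-module by a free submodule is free.

The variety of an $R_q$-module $M$ is
\[
V(M)=\text{the image in }\bP^{n-1}/G\text{ of }
\{\lambda\mid M\text{ is not free over }\tau_\lambda\}.
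\]
This is the variety $V_{R_q}(M)$ of \cite{PW15}, because inducing $M$ to $R_q\rtimes G$
and restricting back gives the sum of the twists of $M$ by $G$.

\begin{thm}[{\cite[Corollary~5.7]{PW15}}]\label{thm:PW}
The map $\cC\mapsto\bigcup_{M\in\cC}V(M)$ is a bijection from the $G$-stable thick
subcategories of $\stmod R_q$ to the specialization closed subsets of $\bP^{n-1}/G$.
\end{thm}

In particular, $\stmod_pR_q$ has no nonzero proper $G$-stable thick subcategory.

\subsection{Thick subcategories}
We write $\Thick(X)$ for the thick subcategory generated by $X$. The indecomposable
objects of $\stmod T$ are the Jordan blocks $J_a$ of size $1\leq a\leq\ell-1$. Each of
them generates $\stmod T$, and $\sHom_T(k,J_a[s])$ is one dimensional for all $s$. A
\emph{wide} subcategory of an abelian category is a full subcategory closed under
kernels, cokernels and extensions.

The next two lemmas are standard.

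\begin{lem}\label{lem:nil}
Let $\eta:\id\to[m]$ be a natural transformation on a triangulated category that commutes
with the shift. The objects on which $\eta$ is nilpotent form a thick subcategory, and
for each such object $X$ the cone of $\eta_X$ generates $\Thick(X)$.
\end{lem}

\begin{proof}
If $\eta^r$ and $\eta^s$ vanish on two vertices of a triangle, then $\eta^{r+s}$
vanishes on the third. By the octahedral axiom, the cone of $\eta_X^r$ lies in the thick
subcategory generated by the cone of $\eta_X$. For large $r$ it has $X[1]$ as a summand.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $F:\cA\to\cB$ and $F':\cB\to\cA$ be exact functors such that
$\Thick(F'FX)=\Thick(X)$ and $\Thick(FF'Y)=\Thick(Y)$ for all $X$ and $Y$. Then
$\cC\mapsto\Thick(F\cC)$ is an isomorphism between the lattices of thick subcategories of
$\cA$ and $\cB$.
\end{lem}

\begin{proof}
We have $\Thick(F'\Thick(F\cC))=\Thick(F'F\cC)=\cC$, and symmetrically.
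\end{proof}

The singularity category $\Sing C$ of a Noetherian ring $C$ is the quotient of its
bounded derived category by the perfect complexes. We use it only for quotients of $Q$ by
central regular sequences, which are Iwanaga--Gorenstein. By \cite{Bu}, morphisms in
$\Sing C$ out of a module are computed by a complete resolution of that module, and
$\Sing C=\stmod C$ when $C$ is self-injective.

\section{Preliminaries and the Jordan types of induced modules}\label{jordan}

We begin with a lemma valid for every nonzero linear form.

\begin{lem}\label{lem:point}
Let $\tau=\tau_\lambda$, and let $\tau^\ell,z_2,\ldots,z_n$ be a basis of the span of
$u_1,\ldots,u_n$.
\begin{itemize}
\item[(i)] $Q/(\tau^\ell)$ and $R_q$ are free over $\tau$ on the left and on the right.
\item[(ii)] The sequence $z_2,\ldots,z_n$ is regular on $Q/Q\tau$, with quotient
$R_q/R_q\tau$.
\item[(iii)] $V(R_q/R_q\tau)$ is the single point represented by $\lambda$.
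\end{itemize}
\end{lem}

\begin{proof}
The graded domain $Q$ is free over $k[\tau]$ on each side, so $C_1=Q/(\tau^\ell)$ is free
over $T$. Put $C_j=C_{j-1}/(z_j)$. The exact sequences
\[
0\to C_{j-1}\xrightarrow{z_j}C_{j-1}\to C_j\to0
\]
show that each $C_j$ is free over $T$. They therefore split over $T$ and stay exact under
$-\ot_Tk$. This proves (i) and (ii).

The class of $1$ in $R_q/R_q\tau$ is killed by $\tau$ and is not in the image of $\tau$,
so this module is not free over $\tau$. If $\mu$ represents a different point of
$\bP^{n-1}/G$, then $\tau_\mu^\ell$ is not proportional to $\tau^\ell$, and we may take
$z_2=\tau_\mu^\ell$. By (ii), $\tau_\mu$ is injective on $Q/Q\tau$, so the quotient of
$Q/Q\tau$ by $z_2$ is free over $\tau_\mu$. The same is then true of the successive
quotients by $z_3,\ldots,z_n$.
\end{proof}

Rescaling the $Y_i$ carries any general point to the point represented by
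$(1,\ldots,1)$. We index the linear forms lying over this point by vectors
$d\in\Z^{n-1}$. Let $e_1,\ldots,e_{n-1}$ be the standard basis of $\Z^{n-1}$, and put
\[
\lambda_j(d)=q^{d_1+\cdots+d_{j-1}},\qquad
w_i(d)=\sum_{j=1}^i\lambda_j(d)Y_j,\qquad \tau_d=w_n(d).
\]
Then $\tau_d^\ell=u_1+\cdots+u_n$, so $t\mapsto\tau_d$ defines a homomorphism $T\to S$.
Let $\res_d$ and $\ind_d=S\ot_T-$ be restriction and induction along it, and put
\[
L_d=\ind_dk=Q/Q\tau_d,\qquad V_d=R_q/R_q\tau_d .
\]

The partial sums $w_i(d)$ give a convenient basis of $L_d$. Note that $w_i(d)$ depends
only on $d_1,\ldots,d_{i-1}$. For $i<j\leq n$, write $w=w_i(d)$ and $w_j(d)=w+v$. Then
$vw=qwv$ and $w_j(d+e_i)=w+qv$, whence
\begin{equation}\label{eq:square}
w_j(d)\,w_i(d)=w_i(d)\,w_j(d+e_i).
\end{equation}
Label the edge from $d$ to $d+e_i$ in $\Z^{n-1}$ by $w_i(d)$. By \eqref{eq:square} with
$j<n$, the product of the labels along a directed path, taken from left to right, depends
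only on the endpoints. For $m\in\Z_{\geq0}^{n-1}$ let $W_m(d)$ be this product for a path
from $d-m$ to $d$. The definition, together with \eqref{eq:square} for $j=n$, gives
\begin{equation}\label{eq:W}
\begin{gathered}
\tau_{d-m}W_m(d)=W_m(d)\tau_d,\\
w_i(d-m)W_m(d)=W_{m+e_i}(d),\qquad W_m(d)w_i(d)=W_{m+e_i}(d+e_i)
\end{gathered}
\end{equation}
for $1\leq i\leq n-1$.

Let $Q'\subset Q$ be the subalgebra generated by $Y_1,\ldots,Y_{n-1}$. In the
lexicographic order with $Y_{n-1}>\cdots>Y_1$, the leading monomial of $W_m(d)$ is
$Y_1^{m_1}\cdots Y_{n-1}^{m_{n-1}}$. So the $W_m(d)$ form a basis of $Q'$. The powers of
$\tau_d$ form a basis of $Q$ as a left $Q'$-module, so $Q=Q'\oplus Q\tau_d$. Hence the
images $v_m$ of the $W_m(d)$ form a homogeneous basis of $L_d$.

Let $H$ be the Taft algebra, with generators $g,X$, relations $g^\ell=1$, $X^\ell=0$,
$gX=qXg$, and coproduct $\Delta(g)=g\ot g$, $\Delta(X)=X\ot1+g\ot X$. We regard
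$H$-modules as $T$-modules through $t\mapsto X$. An $H$-module is projective exactly when
it is free over $T$. For $r\in\Z$ let $Z(r)$ be the infinite dimensional $H$-module with
basis $y_0,y_1,\ldots$ and
\[
g\,y_m=q^{m-r}y_m,\qquad X\,y_m=(1-q^{m-r})\,y_{m+1}.
\]
Let $\bar r\in\{0,\ldots,\ell-1\}$ be the residue of $r$. The vectors
$y_0,\ldots,y_{\bar r}$ span a submodule $J(r)$, which is a Jordan block of size
$\bar r+1$. The remaining basis vectors span a projective complement.

\begin{prop}\label{prop:jordan}
Let $c,d\in\Z^{n-1}$ and $r=d-c$. The $v_m$ with $m_i\leq\bar r_i$ for all $i$ span a
submodule of $\res_cL_d$ isomorphic to
\[
J(r_1)\ot\cdots\ot J(r_{n-1}),
\]
and the remaining $v_m$ span a free complement. If $r_i\equiv-1\pmod\ell$ for some $i$,
then $L_d$ and $V_d$ are free over $\tau_c$.
\end{prop}

\begin{proof}
Fix $m$, and put $\rho_j=\lambda_j(m-r)$ for $j\leq n$ and $\rho_{n+1}=0$. Comparing the
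coefficients of each $Y_j$ gives
\[
\tau_c=\sum_{i=1}^n(\rho_i-\rho_{i+1})\,w_i(d-m).
\]
By \eqref{eq:W}, $w_n(d-m)v_m=0$ and $w_i(d-m)v_m=v_{m+e_i}$ for $i<n$. Therefore
\[
\tau_c\,v_m=\sum_{i=1}^{n-1}q^{\sum_{j<i}(m_j-r_j)}\,(1-q^{m_i-r_i})\,v_{m+e_i}.
\]
This is the action of $X$ on $y_{m_1}\ot\cdots\ot y_{m_{n-1}}$ in
$Z(r_1)\ot\cdots\ot Z(r_{n-1})$. A tensor product of $H$-modules is projective as soon as
one factor is, which proves the first statement.

If $r_i\equiv-1$, then $J(r_i)$ is projective, so $L_d$ is free over $\tau_c$. By
Lemma~\ref{lem:point}(ii), $V_d$ is the quotient of $L_d$ by a central regular sequence,
so it too is free over $\tau_c$.
\end{proof}

The modules $L_d$ thus behave like the line bundles $\mathcal O(d)$ on $(\bP^1)^{n-1}$,
with $\res_c$ in the role of $\mathrm{RHom}(\mathcal O(c),-)$. The next lemma provides
the analogues of the Koszul resolution of a point and of the Euler sequence. Let
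$P=\{0,1\}^{n-1}$, ordered componentwise, with largest element $\one$.

\begin{lem}\label{lem:sequences}\
\begin{itemize}
\item[(i)] The $S$-module $k$ has a finite resolution by direct sums of the modules
$L_d$ with $d\in P$.
\item[(ii)] For all $d$ and $i$ there is an exact sequence
\[
0\to L_{d-e_i}\to\ind_dJ_2\to L_{d+e_i}\to0 .
\]
The surjection is adjoint to the inclusion of the summand $J_2\subset\res_dL_{d+e_i}$
given by Proposition~\ref{prop:jordan}.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:square} and \eqref{eq:W}, right multiplication by $w_i(d)$ defines a
homomorphism $L_d\to L_{d+e_i}$ taking $v_m$ to $v_{m+e_i}$. These maps form a commutative
cube indexed by $P$. As a complex of vector spaces, its total complex is the Koszul
complex on the variables of a polynomial ring in $n-1$ variables. Its only homology is
the degree zero part $k$ of $L_\one$.

(ii) Write $\tau_d=w+v$ with $w=w_i(d)$. Since $vw=qwv$,
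\[
\tau_d^2=(w+q^{-1}v)(w+qv)=\tau_{d-e_i}\tau_{d+e_i}.
\]
Hence $\ind_dJ_2=Q/Q\tau_d^2$ maps onto $L_{d+e_i}$ by $1\mapsto v_0$. The kernel is
$Q\tau_{d+e_i}/Q\tau_{d-e_i}\tau_{d+e_i}$, which is isomorphic to $L_{d-e_i}$ because $Q$
is a domain. The summand $J_2$ is generated by $v_0$, which gives the last statement.
\end{proof}

\section{Vanishing of cohomology}\label{vanishing}

The two parts of Theorem~\ref{thm:ext} have quite different proofs. The first uses that
the subalgebra $B$ is preserved by a connected group of automorphisms of $\Lambda$. The
second is read off from Proposition~\ref{prop:jordan}.

\subsection{The coordinate points}
The torus $\bT=(k^\times)^n$ acts on $\Lambda$ by rescaling the generators. For
$\gamma\in\bT$, let $M^\gamma$ be the module $M$ with $x_i$ acting as $\gamma_ix_i$.

\begin{lem}\label{lem:filtration}
For every $\Lambda$-module $M$, the module $\Lambda\ot_BM$ has a filtration with
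$a_2\cdots a_n$ factors, each isomorphic to $M^\sigma$ for some $\sigma\in\bT$.
\end{lem}

\begin{proof}
Let $\Lambda_m$ be the subalgebra generated by $x_1,\ldots,x_m$. Since $\Lambda$ is free
over each $\Lambda_m$, it suffices to show, for $2\leq m\leq n$, that
$U=\Lambda_m\ot_{\Lambda_{m-1}}M$ is filtered by the restrictions to $\Lambda_m$ of
$a_m$ twists of $M$.

Write $x=x_m$ and $a=a_m$, so that $U=\bigoplus_{j<a}x^j\ot M$. Define linear operators
on $U$ by
\[
\alpha(x^j\ot v)=x^{j+1}\ot v,\qquad\beta(x^j\ot v)=x^j\ot xv .
\]
They commute, $\alpha^a=\beta^a=0$, and $x$ acts on $U$ as $\alpha$. For $i<m$ we have
$\alpha x_i=q_{im}x_i\alpha$ and $\beta x_i=q_{im}x_i\beta$. Factor
$z^a-1=\prod_{s=1}^a(z-\omega_s)$, allowing repeated roots, and put
\[
\pi_s=(\alpha-\omega_1\beta)\cdots(\alpha-\omega_s\beta),\qquad U_s=\pi_sU .
\]
The $U_s$ are submodules, with $U=U_0\supset U_1\supset\cdots\supset U_a=0$.

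The space $U/(\alpha-\omega_s\beta)U$ is spanned by the image of $1\ot M$. Hence
\[
\phi_s:M\to U_{s-1}/U_s,\qquad v\mapsto\pi_{s-1}(1\ot v),
\]
is surjective. As $\dim U=a\dim M$, each $\phi_s$ is bijective. Finally,
$x\phi_s(v)=\omega_s\phi_s(xv)$, and $x_i\phi_s(v)=q_{im}^{1-s}\phi_s(x_iv)$ for $i<m$.
So $U_{s-1}/U_s$ is a twist of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(i)]
Put $e(\gamma)=\dim\Ext^i_\Lambda(M,N^\gamma)$. Applying $\Hom_\Lambda(-,N^\gamma)$ to a
resolution of $M$ by finitely generated free modules gives a complex with fixed finite
dimensional terms, whose differentials are polynomial in $\gamma$. So $e$ is upper
semicontinuous, and it takes its minimum $e_0$ on a nonempty open set $O\subset\bT$.

Since $\bT$ is irreducible, there is a $\gamma$ that lies in $\sigma O$ for each of the
finitely many $\sigma$ in Lemma~\ref{lem:filtration}. For these $\sigma$,
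\[
\dim\Ext^i_\Lambda(M^\sigma,N^\gamma)=e(\gamma\sigma^{-1})=e_0 .
\]
The modules $N$ and $N^\gamma$ have the same Jordan type over $B$. Therefore
\[
\dim\Ext^i_B(M,N)=\dim\Ext^i_\Lambda(\Lambda\ot_BM,N^\gamma)
\leq a_2\cdots a_n\,e_0\leq a_2\cdots a_n\,e(1).
\]
The last assertion follows because two nonfree modules over $k[x_1]/(x_1^{a_1})$ have
nonzero Ext in every degree.
\end{proof}

\subsection{The other points}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(ii)]
Let $I$ be the set of indices of the nonzero coordinates of $p$. After rescaling we may
assume that these coordinates are all $1$. The subalgebra $R'$ generated by the $Y_i$ with
$i\in I$ is of the same kind as $R_q$, and it is also the quotient of $R_q$ by the other
generators. Form $\tau_0$ and $\tau_{e_1}$ in $R'$, and put
\[
M=R_q/R_q\tau_{e_1},\qquad N=R'/R'\tau_0,
\]
where $N$ is an $R_q$-module through the quotient map. Both linear forms lie over $p$. As
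in the proof of Lemma~\ref{lem:point}, $M$ is not free over $\tau_{e_1}$ and $N$ is not
free over $\tau_0$. So $p\in V(M)\cap V(N)$. On the other hand $N$ is free over
$\tau_{e_1}$, by Proposition~\ref{prop:jordan}. Hence
$\Ext^i_{R_q}(M,N)=\Ext^i_T(k,N)=0$ for $i>0$.
\end{proof}

\begin{cor}\label{cor:nonstable}
Let $n\geq2$. The thick subcategory of $\stmod R_q$ generated by $V_0$ is not $G$-stable.
If $\ell\geq3$, then for all $i>0$
\[
\Ext^i_{R_q}(V_{e_1},V_0)=0\qquad\text{and}\qquad\Ext^i_{R_q}(V_0,V_{e_1})\neq0 .
\]
\end{cor}

\begin{proof}
Every module in $\Thick(V_0)$ is free over $\tau_{e_1}$, but $V_{e_1}$ is not, although it
is a twist of $V_0$ by an element of $G$. The vanishing was shown above. The generator of
$V_{e_1}$ is killed by $\tau_0^2=\tau_{-e_1}\tau_{e_1}$ and is not in the image of
$\tau_0$. So for $\ell\geq3$ the module $V_{e_1}$ is not free over $\tau_0$, which gives
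the nonvanishing.
\end{proof}

\begin{rem}
Bergh \cite{Ber} proved that vanishing of Ext is symmetric for $\Z^n$-graded
$R_q$-modules. The modules in the corollary show that a $\Z$-grading is not enough.
\end{rem}

\section{Semiorthogonal decomposition}\label{decomposition}

Since $S$ is free over $\tau_d$ on both sides, $\ind_d$ induces an exact functor
$\stmod T\to\Sing S$, and $\res_d$ induces an exact functor from $\Sing S$ to the stable
category of all $T$-modules. Induction takes a complete resolution of $N$ to a complete
resolution of $\ind_dN$. Thus the usual unit gives a natural isomorphism
\begin{equation}\label{eq:adj}
\Hom_{\Sing S}(\ind_dN,M)\simeq\sHom_T(N,\res_dM).
\end{equation}

For the moment, define $\cD\subset\Sing S$ to be the thick subcategory generated by all
the $L_d$. Part (iii) below shows that this agrees with the definition in the
introduction. By Proposition~\ref{prop:jordan}, $\res_d$ takes $\cD$ into $\stmod T$, so
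it is right adjoint to $\ind_d:\stmod T\to\cD$. Put $\Phi_{cd}=\res_c\ind_d$.

\begin{thm}\label{thm:refined}\
\begin{itemize}
\item[(i)] Each $\ind_d:\stmod T\to\cD$ is fully faithful.
\item[(ii)] For $c,d\in P$ we have $\Phi_{cd}=0$ unless $c\leq d$.
\item[(iii)] Each $u_j$ acts nilpotently on every object of $\cD$, and
\[
\cD=\Thick(k)=\Thick(L_d\mid d\in P).
\]
\item[(iv)] We have $\Phi_{d,d+e_i}(k)\simeq J_2$. For $b\leq c\leq d$ in $P$, the counit
induces an isomorphism $\Phi_{bc}\Phi_{cd}\to\Phi_{bd}$.
\end{itemize}
\end{thm}

\begin{proof}
Since $k$ generates $\stmod T$, the assertions about functors may be checked on $k$.

(i) By Proposition~\ref{prop:jordan}, $\res_dL_d$ is the direct sum of $kv_0$ and a free
module. So the unit $k\to\res_d\ind_dk$ is a stable isomorphism.

(ii) If $c\not\leq d$, then $d_i-c_i=-1$ for some $i$, and $\res_cL_d$ is free.

(iii) Under \eqref{eq:adj}, multiplication by $u_j$ on $L_d$ corresponds to the map
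$k\to\res_dL_d$ with $1\mapsto u_jv_0$. This element has positive degree, so it lies in
the free summand. Hence $u_j$ is zero on $L_d$ in $\Sing S$, and it is nilpotent on all
objects of $\cD$ by Lemma~\ref{lem:nil}. Taking successive cones of $u_2,\ldots,u_n$ on
$L_d$ produces $V_d$, by Lemma~\ref{lem:point}(ii). So $L_d\in\Thick(V_d)$, again by
Lemma~\ref{lem:nil}. The module $V_d$ has finite length and all of its composition
factors are $k$. Together with Lemma~\ref{lem:sequences}(i), this gives
\[
\cD\subset\Thick(k)\subset\Thick(L_d\mid d\in P)\subset\cD .
\]

(iv) The first statement is a case of Proposition~\ref{prop:jordan}. For the second we
use induction on $\sum_i(d_i-c_i)$. The case $c=d$ follows from (i). If $d=c+e_i$, then by
Lemma~\ref{lem:sequences}(ii) the cone of the counit $\ind_c\res_cL_d\to L_d$ is
$L_{c-e_i}[1]$. Since $b_i=c_i=0$, this cone is killed by $\res_b$.

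In general choose $d'=d-e_i$ with $c\leq d'$. The two composites
\[
\Phi_{bc}\Phi_{cd'}\Phi_{d'd}\to\Phi_{bd'}\Phi_{d'd}\to\Phi_{bd},\qquad
\Phi_{bc}\Phi_{cd'}\Phi_{d'd}\to\Phi_{bc}\Phi_{cd}\to\Phi_{bd}
\]
agree by naturality. The first three of these four arrows are isomorphisms, by induction
and the case just treated. Hence so is the last.
\end{proof}

By \eqref{eq:adj}, part (ii) says that there are no nonzero maps from the image of
$\ind_c$ to that of $\ind_d$ unless $c\leq d$. So parts (i)--(iii) give a semiorthogonal
decomposition of $\cD$ indexed by $P$. It remains to return from $S$ to $R_q$.

\begin{prop}\label{prop:transfer}
Let $p$ be the point represented by $(1,\ldots,1)$. The modules $V_d$ generate
$\stmod_pR_q$, and the functor $R_q\ot_S^{\mathbf L}-$ induces an isomorphism from the
lattice of thick subcategories of $\cD$ to $\cL_p$.
\end{prop}

\begin{proof}
Put $S_1=S$ and $S_j=S_{j-1}/(u_j)$, so that $S_n=R_q$. Derived base change $\rho_j$ and
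restriction $\iota_j$ along $S_{j-1}\to S_j$ preserve bounded complexes and perfect
complexes. They therefore induce an adjoint pair of functors between the singularity
categories. Put $\cD_1=\cD$ and $\cD_j=\Thick(\rho_j\cD_{j-1})$. By
Theorem~\ref{thm:refined}(iii) and Lemma~\ref{lem:nil}, all the $u_i$ are nilpotent on
the objects of each $\cD_j$.

For $X\in\cD_{j-1}$, the object $\iota_j\rho_jX$ is the cone of $u_j$ on $X$, so it
generates $\Thick(X)$. In particular $\iota_j$ takes $\cD_j$ into $\cD_{j-1}$.

In the other direction, the complex of bimodules $S_j\ot^{\mathbf L}_{S_{j-1}}S_j$ has
homology $S_j$ in homological degrees $0$ and $1$. Truncating it gives a natural triangle
\[
M[1]\to\rho_j\iota_jM\to M\xrightarrow{\ \chi\ }M[2],
\]
whose second map is the counit. If $M=\rho_jX$, the counit is a split epimorphism, so
$\chi_M=0$. By Lemma~\ref{lem:nil}, $\chi$ is nilpotent on every $M\in\cD_j$, and
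$\rho_j\iota_jM$ generates $\Thick(M)$. Lemma~\ref{lem:transfer} now shows that
$\cD_1,\ldots,\cD_n$ have isomorphic lattices of thick subcategories.

By Lemma~\ref{lem:point}, $\cD_n$ is generated by the modules
$R_q\ot_S^{\mathbf L}L_d=V_d$, and these have variety $\{p\}$. Twisting by $G$ permutes
them, so $\cD_n$ is $G$-stable. Theorem~\ref{thm:PW} gives $\cD_n=\stmod_pR_q$.
\end{proof}

Since rescaling the generators is transitive on general points, this completes the proof
of Theorem~\ref{thm:sod}.

\section{Classification of thick subcategories of $\stmod_pR_q$}\label{classification}

By Proposition~\ref{prop:transfer}, we may prove Theorem~\ref{thm:class} for $\cD$. Its
three cases reflect the behavior of the module $J_2$ that glues adjacent pieces. In
$\stmod T$ this module is zero if $\ell=2$, nonzero if $\ell\geq3$, and a shift of $k$ if
$\ell=3$.

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
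If $\ell=2$, Proposition~\ref{prop:jordan} gives $\Phi_{cd}=0$ for all distinct
$c,d\in P$. So $\cD$ is a product of $2^{n-1}$ copies of $\stmod T$, and each copy has
exactly two thick subcategories.
\end{proof}

\subsection{Cube roots of unity}
In this subsection $\ell=3$. In order to speak of homotopy coherent diagrams, we regard
$\cD$ and $\stmod T$ as stable $\infty$-categories, using their presentations as
quotients of bounded derived categories. The functors $\ind_d$ lift to this level. The
adjunctions lift too, since \eqref{eq:adj} applied to all shifts identifies the homotopy
groups of the mapping spaces.

\begin{prop}\label{prop:cube}
If $\ell=3$, then $\cD$ is equivalent to the category $\Fun(P^{\mathrm{op}},\stmod T)$ of
$(n-1)$-cubes in $\stmod T$.
\end{prop}

\begin{proof}
We first show that $\Phi=\Phi_{d,d+e_i}$ is an equivalence. In $\stmod T$ we have
$J_2\simeq k[1]$ and $k[2]\simeq k$. The spaces $\sHom_T(k,k[s])$ are spanned by an
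isomorphism for even $s$, and by the last map in the triangle
\[
k\to J_2\to k\xrightarrow{\varepsilon}k[1]
\]
followed by an isomorphism for odd $s$. Now $\Phi(k)\simeq k[1]$. If $\Phi(\varepsilon)$
were zero, then $\Phi(J_2)$ would be $\Phi(k)\oplus\Phi(k)$, whereas
$\Phi(J_2)\simeq\Phi(k)[1]$ is indecomposable. So $\Phi$ is bijective on each
$\sHom_T(k,k[s])$, and hence is an equivalence. By Theorem~\ref{thm:refined}(iv), the same
is true of $\Phi_{cd}$ for all $c\leq d$ in $P$.

For $c\in P$ put $F_c=\ind_c\Phi_{c\one}$. This functor is fully faithful, has the same
essential image as $\ind_c$, and comes with a nonzero counit map $F_c\to\ind_\one$. For
any functor $F:\stmod T\to\cD$, adjunction gives
\[
\Map(F_c,F)\simeq\Map(\Phi_{c\one},\res_cF).
\]
If $c\leq d$, then $\res_cF_d\to\res_c\ind_\one$ is an isomorphism by
Theorem~\ref{thm:refined}(iv). So the space of maps $F_c\to F_d$ over $\ind_\one$ is
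contractible. If $c\not\leq d$, then $\res_cF_d=0$, and that space is empty. The $F_c$
therefore span a full subcategory of the functors over $\ind_\one$ that is equivalent to
the poset $P$. This makes $c\mapsto F_c$ a coherent diagram. Passing to the right adjoints
$E_c$ of the $F_c$, we obtain an exact functor
\[
E:\cD\to\Fun(P^{\mathrm{op}},\stmod T),\qquad M\mapsto(E_cM)_{c\in P}.
\]

For $c\leq d$, the map $F_c\to F_d$ becomes an isomorphism under $\res_c$, and so under
$E_c$. By naturality it follows that the structure map
$N\simeq E_dF_dN\to E_cF_dN$ is an isomorphism. For $c\not\leq d$ we have $E_cF_dN=0$.
Thus $EF_dN$ is the free diagram on $N$ at the vertex $d$, and for all $M\in\cD$
\[
\Map(F_dN,M)\simeq\Map(N,E_dM)\simeq\Map(EF_dN,EM).
\]
The objects $F_dN$ generate $\cD$, so $E$ is fully faithful. It is essentially surjective
because every diagram on a finite poset is built from free diagrams by finitely many
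cones.
\end{proof}

Let $K=k[\zeta^{\pm1}]$, with $\zeta$ in degree $2$ and zero differential. For a finite
dimensional algebra $C$ of finite global dimension, the \emph{$2$-periodic derived
category} of $C$ is the category $\Perf(C\ot K)$ of perfect dg modules. For the incidence
algebra of the cube it is $\Fun(P^{\mathrm{op}},\Perf K)$.

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
Identify $\stmod T$ with the $K$-linear category of matrix factorizations of $t^3$. Let
$a:\Perf K\to\stmod T$ be the $K$-linear functor with $a(K)=k$, and let
$b=\mathrm{RHom}(k,-)$ be its right adjoint. Since $b(k)\simeq K\oplus K[1]$ as a
$K$-module, we have $ba\simeq\id\oplus\id[1]$.

To compute $ab$ we use Dyckerhoff's description of functors by kernels \cite[\S6]{Dy}. A
matrix factorization of $t^3-s^3$ defines an endofunctor by convolution, and the
stabilization of the module $k[s,t]/(s-t)$ defines the identity. The kernel of $ab$ is
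the external product of the stabilization of $k$ with its dual. Up to shift, this is the
stabilization of $k[s,t]/(s,t)$. The exact sequence
\[
0\to k[s,t]/(s-t)\xrightarrow{\ t\ }k[s,t]/(s-t)\to k[s,t]/(s,t)\to0
\]
shows that $ab$ is a shift of the cone of $t:\id\to\id$.

Apply $a$ and $b$ at each vertex of a cube. The transformation $t$ is zero on the free
diagrams on $k$, so it is nilpotent on all of $\Fun(P^{\mathrm{op}},\stmod T)$. By
Lemmas~\ref{lem:nil} and \ref{lem:transfer}, this category has the same lattice of thick
subcategories as $\Fun(P^{\mathrm{op}},\Perf K)$. With Proposition~\ref{prop:cube}, this
proves the first assertion.

For $n=2$ the incidence algebra of the cube is a path algebra of type $A_2$. For $n=3$ it
is the commutative square, which is derived equivalent to a path algebra of type $D_4$,
and the equivalence extends to $K$. Over a hereditary algebra, a $2$-periodic complex $X$
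is isomorphic to $\mathrm H^0(X)\oplus\mathrm H^1(X)[-1]$. As in \cite{Br}, it follows by
taking cones that $\mathrm H^0$ gives a bijection from thick subcategories to wide
subcategories. For a Dynkin quiver, the wide subcategories form the lattice of
noncrossing partitions of the same type \cite{IT}. It has $5$ elements in type $A_2$ and
$50$ in type $D_4$.
\end{proof}

\subsection{Roots of unity of order at least three}
The $(n-1)$-subspace quiver $\Sigma$ has vertices $0,1,\ldots,n-1$ and one arrow $i\to0$
for each $i\geq1$. To an object $M\in\cD$ we attach a finite dimensional representation
$h(M)$ of $\Sigma$, given by
\[
h(M)_0=\sHom_T(k,\res_0M),\qquad h(M)_i=\sHom_T(k,\res_0\ind_{e_i}\res_{e_i}M),
\]
with the maps induced by the counits. The functor $h$ takes triangles to long exact
sequences.

\begin{lem}[Realization]\label{lem:real}
Let $\ell\geq3$. For every finite dimensional representation $U$ of $\Sigma$ there is an
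object $M\in\cD$ with $h(M[s])\simeq U$ for all $s\in\Z$.
\end{lem}

\begin{proof}
Put $X=\bigoplus_{i\geq1}U_i\ot L_{e_i}$. By Theorem~\ref{thm:refined}, the counit
$\ind_{e_i}\res_{e_i}X\to X$ is the inclusion of the $i$th summand, and
$\res_0X\simeq\bigoplus_{i\geq1}U_i\ot J_2$. The structure maps of $U$ define a map
$\beta:\res_0X\to U_0\ot J_2$. Let $M$ be the cone of
\[
(\text{counit},\,-\ind_0\beta):\ \ind_0\res_0X\longrightarrow X\oplus\ind_0(U_0\ot J_2),
\]
and let $\phi:X\to M$ be the resulting map.

Since $\res_{e_i}\ind_0=0$, each $\res_{e_i}\phi$ is an isomorphism. The counit
$\ind_0\res_0X\to X$ becomes an isomorphism under $\res_0$. Hence
$\res_0M\simeq U_0\ot J_2$, and $\res_0\phi$ is identified with $\beta$. Naturality of
the counits now gives
\[
h(M[s])\simeq U\ot\sHom_T(k,J_2[s]).
\]
The second factor is one dimensional because $\ell\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(iii)]
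Consider the subcategories $\Thick(L_{je_1})$ for $j=-1,0,1$. Each is equivalent to
$\stmod T$, so each is a minimal nonzero thick subcategory. By
Proposition~\ref{prop:jordan}, $\res_{j'e_1}$ kills $L_{je_1}$ exactly when
$j'\equiv j+1\pmod\ell$. As $\ell\geq3$, the three subcategories are distinct, and any two
meet in zero. Since $\ind_0J_2$ generates $\Thick(L_0)$, Lemma~\ref{lem:sequences}(ii)
shows that each lies in the join of the other two. So the lattice is not distributive.

For a wide subcategory $\cW$ of the representations of $\Sigma$, put
\[
\cD_\cW=\{M\in\cD\mid h(M[s])\in\cW\text{ for all }s\}.
\]
The long exact sequences show that $\cD_\cW$ is thick. By Lemma~\ref{lem:real},
$\cD_\cW\subset\cD_{\cW'}$ if and only if $\cW\subset\cW'$. This is the required embedding
of posets.

If $n\geq5$, then $\Sigma$ contains a full subquiver of type $\widetilde D_4$. Its
homogeneous tubes are indexed by $\bP^1$ with three points removed, and there are no
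homomorphisms or extensions between different tubes. Every set of these tubes therefore
gives a different wide subcategory, and there are $2^{|k|}$ such sets.
\end{proof}

The embedding persists when some coordinates vanish.

\begin{cor}
Let $\ell\geq3$, and let $p$ have exactly $m\geq2$ nonzero coordinates. Then $\cL_p$
contains as a subposet the poset of wide subcategories of representations of the
$(m-1)$-subspace quiver.
\end{cor}

\begin{proof}
Let $R'$ be the subalgebra and quotient of $R_q$ used in the proof of
Theorem~\ref{thm:ext}(ii). The point $p$ is general for $R'$. By
Proposition~\ref{prop:transfer} and Lemma~\ref{lem:point}(iii), the functor
$F=R_q\ot_{R'}-$ takes $\stmod_pR'$ into $\stmod_pR_q$.

Let $\cC$ be a thick subcategory of $\stmod_pR'$, and suppose that $FM\in\Thick(F\cC)$.
In the derived category, $FM$ lies in the thick subcategory generated by $F\cC$ and
$R_q$. Applying $R'\ot^{\mathbf L}_{R_q}-$ shows that $M$ lies in the thick subcategory
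generated by $\cC$ and $R'$, so $M\in\cC$. Thus $\cC\mapsto\Thick(F\cC)$ is an embedding
of posets, and Theorem~\ref{thm:class}(iii) applies to $R'$.
\end{proof}

\begin{rem}
Two problems remain open here. The first is to determine $\cL_p$ at a coordinate point.
Theorem~\ref{thm:ext}(i) rules out finite dimensional orthogonal modules there, but its
proof uses semicontinuity and does not apply to infinite dimensional modules. So it does
not show that $\cL_p$ is trivial. The second concerns a general point with $n=2$ and
$\ell\geq4$. The modules $V_0,\ldots,V_{\ell-1}$ generate $\ell$ distinct minimal thick
subcategories of $\stmod_pR_q$. For $\ell\leq3$ these are the only nonzero proper ones. Is
the same true for larger $\ell$?
\end{rem}

\end{document}
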